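\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}

\title{On quadratic matrix systems of Lie type\\ with the Painlev\'e property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We apply the matrix Painlev\'e--Kovalevskaya test to systems for any number of unknown matrices whose right hand sides are combinations of the unknowns and their commutators, with arbitrary variable coefficients. We prove that every nondegenerate system of this kind with the Painlev\'e property describes an isomonodromic or isospectral deformation of a rational linear problem.
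\end{abstract}

\section{Introduction}

Many basic integrable ODEs are written in terms of commutators of matrices. The Schlesinger equations, the Gaudin flows and the Nahm equations are examples. Their solutions are meromorphic, and the reason is that they deform a linear problem with a spectral parameter. For isomonodromic deformations this is a theorem of Miwa \cite{Miwa} and Malgrange \cite{Mal}. It is a long-standing question whether the converse holds, that is, whether the Painlev\'e property forces such a linear problem to exist.

The classification results known to us concern a small number of unknowns or a prescribed Hamiltonian form. The problem of listing integrable ODEs with non-commuting unknowns was posed in \cite{MS}, and quadratic systems with two unknowns were studied in \cite{MS,SW}. The matrix Painlev\'e--Kovalevskaya test \cite{BalS} has led to lists of matrix Painlev\'e-2 and Painlev\'e-4 equations \cite{AS,BS}. Analogs of the other Painlev\'e equations were classified by a different method in \cite{BS2}. In arbitrary dimension, Haine \cite{Haine} characterized the Manakov tops among diagonal Euler equations on $\mathfrak{so}(n)$ by algebraic integrability. Gaudin Hamiltonians were characterized by the existence of commuting quadratic integrals in \cite{AFV}.

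In this paper, we consider all systems of the form
\begin{equation}\label{sys}
x_i'=\sum_{j<k}C_i^{jk}(t)\,[x_j,x_k]+\sum_j\Lambda_i^j(t)\,x_j,\qquad i=1,\dots,d,\quad d\ge 3,
\end{equation}
where $x_i\in\Mat_n(\C)$ and the scalar coefficients are holomorphic in a disc. We assume neither a Hamiltonian structure nor first integrals. We say that \eqref{sys} has the \emph{Painlev\'e property} if every solution that can be continued along a closed path in the disc returns to its initial germ.

Our approach is taken from \cite{BS}. The residue of a singular solution is placed in a small diagonal block, and the other blocks supply resonance conditions. This is done first for the principal homogeneous part of the system, after which the linear terms are found.

Two kinds of transformations preserve the class \eqref{sys}. These are the linear changes
\begin{equation}\label{lin}
x_i\mapsto \sum_j T_i^j(t)\,x_j
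\end{equation}
and the gauge transformations
\begin{equation}\label{gauge}
x_i\mapsto g\,x_i\,g^{-1},\qquad g'=g\,\ell(x),\qquad \ell(x)=\sum_j\ell^j(t)\,x_j .
\end{equation}
The latter add $[\ell(x),x_i]$ to the $i$-th equation and do not change traces of monomials in the $x_i$.

For fixed $t$, let $V$ be the anticommutative algebra with basis $e_1,\dots,e_d$ and product $e_j\cdot e_k=\sum_iC_i^{jk}e_i$, $j<k$. Transformation \eqref{gauge} adds $\ell(f)h-\ell(h)f$ to the product $f\cdot h$. Denote by $R_v$ the operator $f\mapsto v\cdot f$. Since $R_vv=0$, the expression
\[
F(v,r)=r^{-1}\det(r-R_v)
\]
is a polynomial of degree $D=d-1$ in $r$. We call it the \emph{dispersion polynomial}: its roots are the frequencies of small perturbations of the diagonal solutions.

\begin{definition}
The algebra $V$ is \emph{nondegenerate} if
\begin{itemize}
\item[\rm(N1)] it has a three-dimensional subalgebra that becomes $\mathfrak{sl}_2$ after a gauge transformation;
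\item[\rm(N2)] $F$ is irreducible, and its Galois group over the field of rational functions of $v$ is primitive, i.e.\ preserves no nontrivial partition of the roots.
\end{itemize}
System \eqref{sys} is nondegenerate if $V$ is nondegenerate for every $t$.
\end{definition}

Condition (N1) provides the singular $2\times2$ solution from which the test starts. Condition (N2) holds, in particular, if the Galois group is the full symmetric group. Both are conditions of general position. For subalgebras of a generic anticommutative algebra, see \cite{Tev}.

Let us formulate the main result. Put
\[
L=L_0+L_1\lambda+\dots+L_D\lambda^D,\qquad b=b_1(t)\lambda^{-1}+\dots+b_{D-1}(t)\lambda^{1-D},
\]
where the $L_j$ are matrices and the $b_j$ are scalars. Let $N(t,\lambda)$ be a scalar polynomial of degree at most $D+2$ in $\lambda$. Denote by $(\cdot)_+$ and $(\cdot)_-$ the parts with non-negative and negative powers of $\lambda$, and set
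\[
M=(bL)_+,\qquad a=(bN)_+,\qquad c=-(b_\lambda N)_+ .
\]
Consider the equations
\begin{align}
L'&=[M,L]+NM_\lambda-aL_\lambda+cL,\label{Leq}\\
N'&=Na_\lambda-aN_\lambda+cN.\label{Neq}
\end{align}

\begin{theorem}\label{main}
{\rm i)} Suppose that a nondegenerate system \eqref{sys} has the Painlev\'e property for $n=4$. Then in a neighbourhood of each point transformations \eqref{lin}, \eqref{gauge} reduce it to \eqref{Leq}, where $b(t)\ne0$ and $N$ is a solution of \eqref{Neq}.

{\rm ii)} Let $b(t)\neq0$ and a solution $N$ of \eqref{Neq} be holomorphic in a disc. Then \eqref{Leq} is a nondegenerate system \eqref{sys}, and for every $n$ all its solutions are meromorphic in this disc.
\end{theorem}

For $N\not\equiv0$, equations \eqref{Leq}, \eqref{Neq} ensure the compatibility of
\begin{equation}\label{pair}
N\Psi_\lambda=L\Psi,\qquad \Psi_t+a\Psi_\lambda=M\Psi,
\end{equation}
so they describe isomonodromic deformations. For $N\equiv0$ we get the isospectral flows $L'=[M,L]$. These systems are well known \cite{JMU,RS}. The new statement is part~i): the spectral parameter, the Lax pair and the law of motion of the poles all follow from the absence of branching.

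\begin{remark}
We do not classify degenerate systems, such as triangular ones. Nor do we determine which gauges \eqref{gauge} keep the matrix entries, and not only the traces, single-valued.
\end{remark}

Section \ref{hom} treats homogeneous systems with constant coefficients. In Section \ref{suff} we prove part ii), and in Section \ref{var} we complete the proof of part i). Section \ref{cases} contains particular cases, including a characterization of the Schlesinger equations.

\section{Matrix Painlev\'e--Kovalevskaya test for homogeneous systems}\label{hom}

Define a product on $V\otimes\Mat_n(\C)$ by $(f\otimes A)\cdot(h\otimes B)=(f\cdot h)\otimes AB$, and put $x=\sum e_i\otimes x_i$. A system \eqref{sys} with constant $C_i^{jk}$ and $\Lambda=0$ then reads
\begin{equation}\label{homsys}
x'=x\cdot x .
\end{equation}
In this section $V$ is nondegenerate and \eqref{homsys} has the Painlev\'e property for $n=4$.

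\subsection{The residue and block triangular solutions}

By (N1), there are a subalgebra $V_0$ with a basis $u_1,u_2,u_3$ and a form $\ell_0\in V_0^*$ such that
\[
u_i\cdot u_j=\sqrt{-1}\,\sum_k\varepsilon_{ijk}u_k+\ell_0(u_i)u_j-\ell_0(u_j)u_i .
\]
Let $\sigma_i$ be the Pauli matrices, $p=\frac12\sum u_i\otimes\sigma_i$ and $K=\frac12\sum\ell_0(u_i)\sigma_i$. Then $p\cdot p=-p+[K,p]$, so that
\[
y=t^{-1}\,t^{K}p\,t^{-K}
\]
is a $2\times2$ solution of \eqref{homsys}. Since it is single-valued, $e^{-2\pi iK}$ commutes with the $\sigma_i$. Hence it is a scalar, which we write as $e^{2\pi i\theta}$.

For $v\in V$ and $\alpha+\beta=1$, we look for a $4\times4$ solution with diagonal blocks of sizes $2,1,1$:
\[
x=\begin{pmatrix} y+v\otimes\mathbb I& t^K\psi& t^K\zeta\\ 0&\beta v&\varphi\\ 0&0&0\end{pmatrix},
\qquad \psi,\zeta\in V\otimes\C^2,\quad \varphi\in V.
\]
System \eqref{homsys} is equivalent to
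\begin{equation}\label{blocks}
\psi'=\Big(\frac{\mathcal A}{t}+\alpha R_v\Big)\psi,\qquad
\varphi'=\beta R_v\varphi,\qquad
\zeta'=\Big(\frac{\mathcal A}{t}+R_v\Big)\zeta+\psi\cdot\varphi,
\end{equation}
where $\mathcal A=\frac12\sum R_{u_i}\otimes\sigma_i-1\otimes K$. All solutions of \eqref{blocks} can be continued around $t=0$. By the Painlev\'e property, this multiplies $\psi$ and $\zeta$ by $e^{2\pi i\theta}$.

Call $v$ \emph{regular} if the eigenvalues $r_0=0,r_1,\dots,r_D$ of $R_v$ are distinct. Since $F$ is irreducible and $D\ge2$, regular vectors form a non-empty Zariski open set. Let $w_0=v,w_1,\dots,w_D$ be eigenvectors of $R_v$, and let $\omega_0,\dots,\omega_D$ be the dual basis. The diagonal blocks of $\mathcal A$ in this basis are the traceless $2\times2$ matrices
\begin{equation}\label{Ak}
A_k=\frac12\sum_i\omega_k(u_i\cdot w_k)\,\sigma_i-K=\frac12\sum_i(\partial_{u_i}r_k)\,\sigma_i-K .
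\end{equation}
The second equality is the usual formula for the derivative of a simple eigenvalue.

We need the following version of Halphen's theorem \cite{GUW}. \emph{If a system $Y'=Q(t)Y$ has rational coefficients bounded at infinity and a meromorphic fundamental matrix, then it has a fundamental matrix $S(t)\diag(e^{s_1t},\dots,e^{s_mt})$ with rational $S$.}

\begin{lemma}\label{exact}
Let $v$ be regular. Then the eigenvalues of $A_k$ belong to $\theta+\mathbb Z$. If $A_k\chi=\mu\chi$ and $\chi^*A_k=\mu\chi^*$, then the systems $\psi'=(\mathcal A/t+R_v)\psi$ and $\eta'=-\eta(\mathcal A/t+R_v)$ have solutions
\[
\psi=e^{r_kt}t^{\mu}\,(w_k\otimes\chi+\cdots),\qquad
\eta=e^{-r_kt}t^{-\mu}\,(\omega_k\otimes\chi^*+\cdots),
\]
where the dots denote finite sums of negative integer powers of $t$.
\end{lemma}

\begin{proof}
The functions $t^{-\theta}\psi$ are single-valued and have a regular singularity at $0$, so they are meromorphic. By the theorem just quoted, the solution space is spanned by solutions
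\[
e^{rt}t^\mu(\psi_0+\psi_1t^{-1}+\cdots),\qquad \psi_0\ne0,\quad \mu\in\theta+\mathbb Z,
\]
with finite sums in the brackets. The two leading terms of the equation give
\[
(R_v-r)\psi_0=0,\qquad \mu\psi_0=\mathcal A\psi_0+(R_v-r)\psi_1 .
\]
Thus $r=r_k$ for some $k$, $\psi_0=w_k\otimes\chi$ and $A_k\chi=\mu\chi$. Filtering by $\mu$, we see that the solutions with a given $r_k$ form a space of dimension at most two. The total dimension is $2d$ and there are $d$ values of $k$. So each of these spaces is two-dimensional, and every eigenvector of $A_k$ occurs as a leading coefficient. The adjoint system is treated in the same way.
\end{proof}

\begin{lemma}\label{lines}
For generic $v$, the matrices $A_1,\dots,A_D$ have the eigenvalues $\pm\frac12$. Their eigenvectors $\chi_1,\dots,\chi_D$ with the eigenvalue $-\frac12$ are pairwise non-proportional.
\end{lemma}

\begin{proof}
The pairs $(v,r_k)$ with regular $v$ and $k\ge1$ form a connected covering of the set of regular vectors. Its monodromy group is the Galois group of $F$. By Lemma \ref{exact}, the holomorphic function $\det A_k$ on this covering takes values in a discrete set. Hence it is constant.

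To find the constant, we let $v$ approach $V_0$. For $u=\sum s_iu_i$ put $|u|=(\sum s_i^2)^{1/2}$. The operator $R_u$ has the eigenvalues $\ell_0(u)\pm|u|$ on $V_0/\C u$, so these are roots of $F(u,r)$.

Fix a regular $z\in V$. The discriminant of $rF(u+\varepsilon z,r)$ has the form $\varepsilon^m\delta(u,\varepsilon)$ with $\delta(u,0)\not\equiv0$. Choose a small ball in $V_0$ on whose closure $\delta(u,0)\,|u|\neq0$. For small $\varepsilon>0$ the roots $r_k(u+\varepsilon z)$ are holomorphic and uniformly bounded on this ball. Along some sequence $\varepsilon\to0$ they converge, with their derivatives in $u$, to the roots of $F(u,r)$. By \eqref{Ak}, two of the matrices $A_k$ then tend to
\[
\pm\frac{1}{2|u|}\sum_i s_i\sigma_i .
\]
Therefore $\det A_k=-\frac14$, and the lines $\C\chi_k$ are not all equal.

The relation $\C\chi_j=\C\chi_k$ for generic $v$ defines a partition of the roots that is invariant under monodromy. It has more than one class. By (N2), each class consists of one root.
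\end{proof}

\subsection{Resonance conditions}

The parameter $\alpha$ in \eqref{blocks} is at our disposal. We choose it so that three frequencies are in resonance. That a resonant amplitude must vanish in an integrable system is familiar from \cite{ZS}. The use of trivial monodromy for all values of a parameter goes back to \cite{DG}.

\begin{proposition}\label{amp}
For generic $v$ and pairwise distinct $i,j,k\in\{1,\dots,D\}$, we have $\omega_k(w_j\cdot w_i)=0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{exact} and \ref{lines}, there are solutions
\[
\psi_j=e^{r_jt}t^{-1/2}(w_j\otimes\chi_j+\cdots),\qquad
\eta_k=e^{-r_kt}t^{-1/2}(\omega_k\otimes\chi_k^*+\cdots),
\]
where $\chi_k^*\neq0$ and $\chi_k^*A_k=\frac12\chi_k^*$. Since $\chi_k^*(\chi_k)=0$, Lemma \ref{lines} gives $\chi_k^*(\chi_j)\ne0$. In \eqref{blocks} we take
\[
\alpha=\frac{r_k-r_i}{r_j-r_i}\neq0,\qquad \psi=\psi_j(\alpha t),\qquad \varphi=e^{\beta r_it}w_i .
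\]
Then $\alpha r_j+\beta r_i=r_k$, the exponentials cancel, and
\[
(\eta_k\zeta)'=\eta_k(\psi\cdot\varphi)=\alpha^{-1/2}\,\omega_k(w_j\cdot w_i)\,\chi_k^*(\chi_j)\,t^{-1}+\cdots,
\]
where the dots denote finitely many lower powers of $t$. The function $\eta_k\zeta$ is single-valued, so the coefficient of $t^{-1}$ vanishes.
\end{proof}

\subsection{The spectral parameter}

Denote by $\Pol_m$ the space of polynomials in $\lambda$ of degree at most $m$.

\begin{theorem}\label{auto}
The space $V$ can be identified with $\Pol_D$ in such a way that
\begin{equation}\label{prod}
f\cdot h=M_fh-M_hf,\qquad M_f=(bf)_++\ell(f),
\end{equation}
where $b=\sum_{j=1}^{D-1}b_j\lambda^{-j}\ne0$ and $\ell\in V^*$. In other words, \eqref{homsys} is gauge equivalent to $L'=[(bL)_+,L]$.
\end{theorem}

\begin{proof}
Let $\mathcal C\subset\mathbb P(V^*)$ be the algebraic set of the forms $\omega$ such that $\ker\omega$ is a subalgebra. Take a generic $v$.

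For $k\geq1$ the hyperplane $\ker\omega_k$ is spanned by $v$ and the $w_j$ with $j\ne k$. By Proposition \ref{amp} it is a subalgebra. Conversely, let $\omega\in\mathcal C$ and $\omega(v)=0$. Then $\ker\omega$ is invariant under $R_v$, so $\omega$ is proportional to one of $\omega_1,\dots,\omega_D$.

Thus a generic hyperplane of $\mathbb P(V^*)=\mathbb P^D$ meets $\mathcal C$ in exactly $D$ points, and these points span the hyperplane. It follows that, apart from isolated points, $\mathcal C$ is a curve of degree $D$ that lies in no hyperplane. The curve is irreducible, because the monodromy permutes $\omega_1,\dots,\omega_D$ transitively. Such a curve is a rational normal curve \cite[Proposition 18.9]{Har}. We can therefore identify $V$ with $\Pol_D$ so that the forms $f\mapsto f(\lambda)$ belong to $\mathcal C$.

The polynomials $f-f(\lambda)$ and $h-h(\lambda)$ vanish at the point $\lambda$, and hence so does their product in $V$. This gives $f\cdot h=M_fh-M_hf$ with $M_f=f\cdot1\in\Pol_D$. Take $h=\lambda^D$ and put $\hat b=\lambda^{-D}M_h=\sum_{j=0}^Db_j\lambda^{-j}$. The bound $\deg(f\cdot h)\le D$ means that $M_f-\hat bf$ is bounded at infinity. So $M_f-(\hat bf)_+$ does not depend on $\lambda$.

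The term $b_0$ does not contribute to the product, and the term $b_D$ can be included in $\ell$. Finally, if $b=0$, then $R_v$ is scalar on $V/\C v$, contrary to (N2).
\end{proof}

\section{Painlev\'e property of systems \eqref{Leq}}\label{suff}

From now on $M_f=(bf)_+$. Let $\langle b,q\rangle$ be the coefficient of $\lambda^{-1}$ in $bq$. For $b\ne0$ this is a nonzero linear form on $\Pol_{D-2}$. Writing the polynomials inside the pairing in a variable $\mu$, we have $M_f(\lambda)=\big\langle b,\frac{f(\mu)-f(\lambda)}{\mu-\lambda}\big\rangle$. Hence
\begin{equation}\label{diff}
\begin{aligned}
f=(\mu-\lambda_1)(\mu-\lambda_2)\,q\quad&\Longrightarrow\quad M_f(\lambda_1)-M_f(\lambda_2)=(\lambda_1-\lambda_2)\langle b,q\rangle,\\
f=(\mu-\lambda)^2\,q\quad&\Longrightarrow\quad \partial_\lambda M_f(\lambda)=\langle b,q\rangle .
\end{aligned}
\end{equation}
The linear part of \eqref{Leq} is the operator
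\[
\Lambda_{b,N}f=N\partial_\lambda M_f-af_\lambda+cf
=-N\partial_\lambda(bf)_-+(bN)_-f_\lambda+(b_\lambda N)_-f .
\]
The last expression shows that $\Lambda_{b,N}$ preserves $\Pol_D$. It also shows that the right hand side $\Lambda_{b,N}N$ of \eqref{Neq} has degree at most $D+1$. Since $[M,L]=-[(bL)_-,L]$, equation \eqref{Leq} is a system of the form \eqref{sys} for $L_0,\dots,L_D$.

\begin{proposition}\label{nondeg}
For $b\ne0$ the algebra \eqref{prod} is nondegenerate.
\end{proposition}

\begin{proof}
We may take $\ell=0$. Let $v$ have simple zeros $\lambda_1,\dots,\lambda_D$. Then $(v\cdot f)(\lambda_k)=M_v(\lambda_k)f(\lambda_k)$, so $r_k=M_v(\lambda_k)$. By \eqref{diff} these numbers are distinct for generic $v$. The monodromy permutes them as it permutes the $\lambda_k$, so the Galois group is the full symmetric group.

Now let $q\in\Pol_{D-2}$ and $\langle b,q\rangle=1$. For $f\in\Pol_2$ we have $M_{qf}=(bq)_+f+(f/\lambda)_++\mathrm{const}$, and the first term does not contribute to products. So $q\Pol_2$ is a subalgebra, gauge equivalent to $\Pol_2$ with $M_f=(f/\lambda)_+$. One more gauge transformation turns the product into $\frac12(f_\lambda h-h_\lambda f)$, which is the bracket of $\mathfrak{sl}_2$.
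\end{proof}

The next statement is proved by the factorization method \cite{RS,Mal}. We give the argument because we need it without restrictions on the zeros of $N$ or on the matrices $L_j$.

\begin{proposition}\label{mero}
Let $b$ and a solution $N$ of \eqref{Neq} be holomorphic in a disc. Then every solution of \eqref{Leq} is meromorphic in this disc.
\end{proposition}

\begin{proof}
It suffices to show that each point $t_*$ has a neighbourhood $U$, independent of the solution, such that any solution holomorphic at a point $t_0\in U$ extends meromorphically to $U$. Solutions can then be continued meromorphically along all paths.

Suppose first that $N\not\equiv0$. Since \eqref{Neq} has the zero solution, $N(t_*,\cdot)$ is a nonzero polynomial. Choose a circle $|\lambda|=\rho$ free of its zeros. Equations \eqref{Leq}, \eqref{Neq} mean that
\[
[\partial_t+a\partial_\lambda-M,\;N\partial_\lambda-L]=c\,(N\partial_\lambda-L).
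\]
Hence \eqref{pair} has a local fundamental solution $\Psi$ near each point of the circle. It satisfies
\begin{equation}\label{pm}
(\partial_t+a\partial_\lambda)\Psi=M\Psi,\qquad
(\partial_t-(bN)_-\partial_\lambda)\Psi=-(bL)_-\Psi .
\end{equation}
The first equation is regular for $|\lambda|\le\rho$. The second is regular for $|\lambda|\ge\rho$, including $\lambda=\infty$.

Let $\lambda_\pm(t,\lambda)$ be the points reached at the time $t_0$ by the characteristics of these two equations through $(t,\lambda)$. They depend on $b$ and $N$ only. We choose a disc $U$ so small that they are defined for all $t,t_0\in U$ and, for $|\lambda|=\rho$, lie in a small disc around $\lambda$ free of zeros of $N$.

For $t$ close to $t_0$, let $\Phi_\pm(t,\lambda)$ be the propagators of \eqref{pm} along the characteristics from $t_0$ to $t$. They are holomorphic and invertible inside and outside the circle, respectively, and $\Phi_-(t,\infty)=\mathbb I$. On the circle $\Psi(t,\lambda)=\Phi_\pm\Psi(t_0,\lambda_\pm)$, and therefore
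\[
\Phi_+\Theta=\Phi_-,\qquad \Theta(t,\lambda)=\Psi(t_0,\lambda_+)\,\Psi(t_0,\lambda_-)^{-1}.
\]
The matrix $\Theta$ is determined by $L(t_0)$. It is holomorphic and invertible for all $t\in U$.

The Toeplitz operators $\mathcal T_t\colon\Phi\mapsto(\Phi\Theta)_+$ on the matrix Hardy space of the circle thus form a holomorphic family of Fredholm operators, and $\mathcal T_{t_0}$ is the identity. By the analytic Fredholm theorem \cite{GS}, $\mathcal T_t^{-1}$ is meromorphic in $U$. So $\Phi_+=\mathcal T_t^{-1}\mathbb I$ is meromorphic. The same is then true of $L=N\Psi_\lambda\Psi^{-1}$, where $\Psi=\Phi_+\Psi(t_0,\lambda_+)$.

If $N\equiv0$, define $\Phi_\pm$ by \eqref{pm} with $N=a=0$. Then $L=\Phi_+L(t_0)\Phi_+^{-1}$, and the same argument applies with $\Theta=\exp\big(-L(t_0)\int_{t_0}^tb\,dt\big)$.
\end{proof}

Propositions \ref{nondeg} and \ref{mero} prove part ii) of Theorem \ref{main}.

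\section{Systems with variable coefficients}\label{var}

Let \eqref{sys} satisfy the assumptions of Theorem \ref{main}\,i). Make the substitution
\begin{equation}\label{scale}
t=t_0+\varepsilon s,\qquad x\mapsto\varepsilon^{-1}x .
\end{equation}
The resulting system is holomorphic in $\varepsilon$. At $\varepsilon=0$ it is the homogeneous system \eqref{homsys} with the coefficients frozen at $t_0$. If a solution of the frozen system can be continued along a loop, then so can the solution with the same initial value for small $\varepsilon$. Hence all its Taylor coefficients in $\varepsilon$ return to their initial germs.

In particular, Theorem \ref{auto} applies for each $t$. The resulting rational normal curve depends holomorphically on $t$. Indeed, it is determined by any $d+2$ of its points \cite[Theorem 1.18]{Har}, and we can take points $\omega_k$ attached to several fixed regular vectors. So, locally, transformations \eqref{lin}, \eqref{gauge} bring the system to the form
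\begin{equation}\label{pre}
L'=[M,L]+\Lambda(t)L,\qquad M=(b(t)L)_+,\qquad \Lambda(t)\in\operatorname{End}\Pol_D .
\end{equation}
Below we use only that the traces $\tr L(\lambda)^m$ are single-valued, which is not affected by the gauge.

\subsection{A family of solutions of the frozen system}

We obtain the required solutions by an elementary dressing \cite{ZSh}. Let $q_1,q_2,q_3\in\Pol_{D-2}$ and put
\[
v_j=\lambda(\lambda-1)q_j,\qquad L^0=\diag(v_j),\qquad M^0=\diag(M_{v_j}).
\]
Let a column $\xi$ and a row $\xi^*$ satisfy $\xi_s=M^0(1)\xi$ and $\xi^*_s=-\xi^*M^0(0)$. Set
\[
P=\frac{\xi\xi^*}{\xi^*\xi},\qquad G=1-\frac P\lambda,\qquad G^{-1}=1+\frac{P}{\lambda-1},\qquad L=GL^0G^{-1}.
\]
Then $L$ is a polynomial of degree at most $D$. The residues of $G_sG^{-1}+GM^0G^{-1}$ at $\lambda=0$ and $\lambda=1$ are
\[
-(P_s+PM^0(0))(1-P)\qquad\text{and}\qquad (1-P)(M^0(1)P-P_s),
\]
and both vanish. So this matrix is a polynomial, and its expansion at infinity shows that it equals $(bL)_+$. Thus $L_s=[(bL)_+,L]$.

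Let $\Pi_j=GE_{jj}G^{-1}$, where $E_{jj}$ are the diagonal matrix units. We have $G(\lambda)^{-1}G(\mu)=1+(\kappa-1)P$ with $\kappa=\frac{\lambda(\mu-1)}{\mu(\lambda-1)}$, and $PL^0P=\tr(PL^0)P$. This gives
\begin{equation}\label{trace}
\tr\big(\Pi_j(\lambda)L(\mu)\big)=v_j(\mu)+\frac{(\mu-\lambda)^2}{\lambda(\lambda-1)}\,P_{jj}\Big(q_j(\mu)-\sum_iP_{ii}\,q_i(\mu)\Big).
\end{equation}
By \eqref{diff}, $\xi^*_j\xi_j$ is proportional to $e^{\langle b,q_j\rangle s}$. From now on we take
\[
\langle b,q_1\rangle=0,\qquad \langle b,q_2\rangle=1,\qquad q_3=0,\qquad (\xi^*_j\xi_j)_{j=1,2,3}=(1,\,-2e^s,\,1).
\]
Then
\begin{equation}\label{Pjj}
P_{11}=P_{33}=\frac{1}{2(1-e^s)},\qquad P_{22}=1-2P_{11}.
\end{equation}
All integrals below are taken over a small circle around the pole $s=0$.

\subsection{Resonance conditions of the first order}

The group $GL_2$ acts on $\Pol_D$ as on binary forms. Its Lie algebra $\mathfrak{gl}_2$ acts by the operators
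\[
(\gamma_0+\gamma_1\lambda+\gamma_2\lambda^2)\partial_\lambda-D\gamma_2\lambda+\gamma_3 .
\]

\begin{proposition}\label{first}
In \eqref{pre} we have $\Lambda=\Lambda_{b,N}+\gamma$ with $N(t)\in\Pol_{D+2}$ and $\gamma(t)\in\mathfrak{gl}_2$.
\end{proposition}

\begin{proof}
After the substitution \eqref{scale},
\begin{equation}\label{dtr}
\frac{d}{ds}\tr L(\lambda)^m=\varepsilon m\tr\big(L^{m-1}\,\Lambda(t_0+\varepsilon s)L\big)(\lambda).
\end{equation}
The terms of order $\varepsilon$ show that $\oint\tr(L^{m-1}\Lambda L)(\lambda)\,ds=0$ for all $m\ge1$, where $L$ is the frozen solution and $\Lambda=\Lambda(t_0)$.

Let $q_1\neq0$. For generic $\lambda$ the eigenvalues $v_j(\lambda)$ are distinct, and $\Pi_1(\lambda)$ is a polynomial in $L(\lambda)$ with coefficients independent of $s$. Hence $\oint\tr(\Pi_1\,\Lambda L)(\lambda)\,ds=0$.

By \eqref{Pjj}, the residues of $P_{11}(1-P_{11})$ and $P_{11}P_{22}$ at $s=0$ are $-\frac14$ and $0$. So the residue of \eqref{trace} with $j=1$ is a nonzero multiple of $(\mu-\lambda)^2q_1(\mu)$. We conclude that the form $f\mapsto(\Lambda f)(\lambda)$ vanishes on the space
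\[
\{(\mu-\lambda)^2q(\mu):\ q\in\Pol_{D-2},\ \langle b,q\rangle=0\}.
\]
By continuity, this holds for every $\lambda$. The space has codimension three in $\Pol_D$. By \eqref{diff}, its annihilator is spanned by the independent forms $f(\lambda)$, $f_\lambda(\lambda)$ and $\partial_\lambda M_f(\lambda)$. Therefore
\[
\Lambda f=N\,\partial_\lambda M_f+\tilde a f_\lambda+\tilde cf
\]
for some functions $N,\tilde a,\tilde c$ of $\lambda$. Taking $f=1$ and $f=\lambda$, for which $M_f$ is constant, we see that $\tilde a$ and $\tilde c$ are polynomials. Taking $f=(\mu-\lambda)^2q_2(\mu)$, we get $N(\lambda)=(\Lambda f)(\lambda)$, so $N\in\Pol_{D+2}$.

Thus $\Lambda-\Lambda_{b,N}=A\partial_\lambda+B$, where $A$ and $B$ are polynomials, and this operator preserves $\Pol_D$. Applying it to $\lambda^D$ and $\lambda^{D-1}$, we find
\[
\deg(DA+\lambda B)\le1,\qquad \deg((D-1)A+\lambda B)\le2 .
\]
This means that it belongs to $\mathfrak{gl}_2$.
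\end{proof}

The term $\gamma$ can be removed. A constant $g\in GL_2$ preserves the rational normal curve. Up to a gauge, it therefore takes \eqref{pre} to a system of the same form. Let $\gamma(t,g)$ be the term given by Proposition \ref{first} for this system. It is holomorphic in $t$ and $g$. If $g$ depends on $t$, the term becomes $\gamma(t,g)+g'g^{-1}$. Taking a local solution of $g'g^{-1}=-\gamma(t,g)$, we arrive at equation \eqref{Leq} with some holomorphic $N(t,\lambda)$.

\subsection{Resonance conditions of the second order}

\begin{proposition}\label{second}
The polynomial $N$ satisfies \eqref{Neq}.
\end{proposition}

\begin{proof}
Fix $t_0$. Let $\tilde N$ be the solution of \eqref{Neq} with $\tilde N(t_0)=N(t_0)$, and put $\Delta=N'(t_0)-\tilde N'(t_0)$. We compare the two systems \eqref{Leq} with the same $b(t)$ and with the coefficients $N$ and $\tilde N$. The traces are single-valued for the first system by assumption, and for the second by Proposition \ref{mero}.

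The operator $\Lambda_{b,N}$ is linear in $N$. So after the substitution \eqref{scale} the right hand sides differ by $\varepsilon^2s\,\Lambda_{b,\Delta}L+O(\varepsilon^3)$, where $b=b(t_0)$. Solutions with the same initial value differ by $O(\varepsilon^2)$. Subtracting the two relations \eqref{dtr} with $m=2$, we obtain
\[
\oint s\,\tr\big(L\,\Lambda_{b,\Delta}L\big)(\lambda)\,ds=0
\]
for the frozen solution. The traces of $L^2$ and $LL_\lambda$ do not depend on $s$, so this reduces to
\[
\Delta(\lambda)\oint s\,\tr(LM_\lambda)\,ds=0 .
\]
Take $q_1=0$. Then $L=v_2\Pi_2$, and \eqref{diff} and \eqref{trace} give
\[
\tr(LM_\lambda)=q_2(\lambda)\,P_{22}(1-P_{22})+(\text{terms independent of }s).
\]
By \eqref{Pjj}, $P_{22}(1-P_{22})=-s^{-2}+O(s^{-1})$. Hence $\Delta q_2=0$, and so $\Delta=0$. Since $t_0$ is arbitrary, $N$ satisfies \eqref{Neq}.
\end{proof}

This completes the proof of Theorem \ref{main}.

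\section{Particular cases}\label{cases}

We regard $N$ as a binary form of degree $d+1$, so that some of its zeros may lie at infinity. These zeros are the singular points of the first equation in \eqref{pair}.

\subsection{Case $d=3$}

Here the principal part is the Nahm system, and $N$ is a binary quartic. For $n=2$, the multiplicities
\[
(1,1,1,1),\quad(2,1,1),\quad(3,1),\quad(2,2),\quad(4)
\]
of its zeros give the linear problems of the equations $\mathrm P_6$, $\mathrm P_5$, $\mathrm P_4$, $\mathrm P_3$ and $\mathrm P_2$, respectively (cf.\ \cite{MW}). For instance, $b=\lambda^{-1}$ and $N=1$ give
\[
L_2'=0,\qquad L_1'=[L_2,L_0],\qquad L_0'=[L_1,L_0]+L_2 .
\]

\subsection{Systems of Schlesinger type}

For the following class, nondegeneracy can be read off the coefficients. We do not assume that $J_{ij}=J_{ji}$.

\begin{corollary}
Consider the system
\begin{equation}\label{schl}
x_i'=\sum_{j\ne i}J_{ij}(t)\,[x_j,x_i],\qquad i=1,\dots,d,\quad d\ge3 .
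\end{equation}
Suppose that for each $j$ and $t$ the numbers $J_{ij}(t)$, $i\ne j$, are pairwise distinct, and that \eqref{schl} has the Painlev\'e property for $n=4$. Then, locally and up to a gauge, $x_i=\kappa_i(t)L(t,a_i(t))$, where $L$ and $N$ satisfy \eqref{Leq}, \eqref{Neq} and $N(t,a_i(t))=0$.
\end{corollary}

\begin{proof}
Every coordinate subspace of $V$ is a subalgebra. On the span of $e_1,e_2,e_3$, the discriminant of the dispersion polynomial at $v=\sum s_ie_i$ equals
\[
p_1^2+p_2^2+p_3^2-2(p_1p_2+p_2p_3+p_3p_1),
\]
where $p_1=(J_{21}-J_{31})s_1$ and $p_2,p_3$ are obtained by cyclic permutations. This quadratic form is nondegenerate. A three-dimensional anticommutative algebra is gauge equivalent to one with $\tr R_v\equiv0$. The latter is a Lie algebra, and its Killing form is proportional to the discriminant. This proves (N1).

The roots of $F(e_1,r)$ are the distinct numbers $J_{i1}$. On the span of $e_1,e_j,e_k$, the polynomial $F$ is a product of linear factors and one irreducible quadratic factor, whose roots at $e_1$ are $J_{j1}$ and $J_{k1}$. Hence the monodromy group contains all transpositions, and (N2) holds. So Theorem \ref{main} applies.

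As $v\to e_j$, the forms $\omega_k$ tend projectively to the coordinate forms $x_i$, $i\ne j$. The coordinate forms therefore lie on the rational normal curve. This means that $x_i=\kappa_iL(a_i)$, and we may choose the parameter $\lambda$ so that all $a_i$ are finite. Since \eqref{schl} has no linear terms, the form
\[
\kappa_i'f(a_i)+\kappa_ia_i'f_\lambda(a_i)+\kappa_i(\Lambda_{b,N}f)(a_i)
\]
vanishes. The coefficient of $\partial_\lambda M_f(a_i)$ gives $N(a_i)=0$.
\end{proof}

The $d$ points $a_i$ account for all zeros of $N$ but one, so there are three possibilities. If the remaining zero differs from the $a_i$, then \eqref{pair} is Fuchsian, and we get the Schlesinger equations along a path in the space of pole positions. If it coincides with some $a_i$, then \eqref{pair} has one irregular point of Poincar\'e rank one, and we get equations of the type introduced in \cite{JMMS}. If $N\equiv0$, we get the Gaudin flows.

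\end{document}
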